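\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\oM{\overline{\mathcal{M}}}
\def\hM{\overline{\mathcal{M}}^{\rm hyp}_{g,n}}
\def\E{\mathcal{E}}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{example}[mydef]{Example}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{problem}[mydef]{Problem}
\theoremstyle{plain}
\newtheorem{myth}[mydef]{Theorem}
\newtheorem{mypr}[mydef]{Proposition}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{mycor}[mydef]{Corollary}

\begin{document}

\title[Hyperbolic surfaces with arbitrary cone angles]{Compactification of moduli spaces of hyperbolic surfaces with arbitrary cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moduli space of curves, hyperbolic cone surfaces, Hassett spaces, Weil--Petersson form}
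\subjclass[2020]{14H10, 14H15, 30F45, 32G15}

\begin{abstract}
Moduli spaces of hyperbolic surfaces with cone angles smaller than $2\pi$ are compactified by Hassett's spaces of weighted stable curves. A.~Sauvaget, and then D.~Chen and S.~Mullane, asked for a compactification when larger angles are allowed. Chen and Mullane also asked whether it can be algebraic.

We construct this compactification for all angles and decide when it is algebraic. Either it is a Hassett space, or it is not homeomorphic to any complex analytic space. In positive genus, the second case occurs as soon as one angle exceeds $2\pi$. The proofs rest on a formula for the limit of a degenerating sequence of cone metrics, in terms of a quadratic minimization problem on the dual graph.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hyperbolic cone surfaces}\label{ssec:cone}

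Fix $g,n\geq 0$ and $a=(a_1,\ldots,a_n)\in\R_{\geq 0}^n$. For $I\subset\{1,\ldots,n\}$ we set
$$
w(I)=\sum_{i\in I}(1-a_i),\qquad \chi(a)=2g-2+w(\{1,\ldots,n\}).
$$
We call $w(I)$ the {\em weight} of $I$. Unless otherwise stated, we assume that $\chi(a)>0$.

A conformal metric $e^{2u}|dz|^2$ has {\em angle $2\pi b$} at $z=0$ if
$$
u=\begin{cases}(b-1)\log|z|+O(1)&\text{for $b>0$,}\\ -\log|z|-\log\log(1/|z|)+O(1)&\text{for $b=0$ (a cusp).}\end{cases}
$$
We will use two classical results.
\begin{itemize}
\item A smooth pointed curve $(X,x_1,\ldots,x_n)$ of genus $g$ carries a unique conformal metric of curvature $-1$ with angle $2\pi a_i$ at $x_i$. Its area is $2\pi\chi(a)$ (see~\cite{Hei,McO,Tro}).
\item A conformal metric of curvature $-1$ on a punctured disc has angle $2\pi b$ at the puncture for some $b\geq0$ (see~\cite{Nit,Hei}).
\end{itemize}
By the first result, the moduli space of hyperbolic surfaces with angles $2\pi a$ is $\M_{g,n}$. As topological spaces, $\M_{g,n}$ and its Deligne--Mumford compactification $\oM_{g,n}$ will always be the coarse spaces. An {\em algebraic compactification} is a complete complex variety, or a proper algebraic space, containing $\M_{g,n}$ as a dense Zariski open subset.

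\subsection{The compactification problem}

Suppose that all $a_i$ are smaller than $1$. Then $\M_{g,n}$ carries a Weil--Petersson metric depending on $a$, and Schumacher and Trapani proved that its completion is compact (see~\cite{SchTra}). Anagnostou and Norbury identified this completion with Hassett's space for the weights $1-a_i$ (see~\cite{AnaNor,Has}). This led to the computation of the volumes by intersection theory in~\cite{AnaMulNor}.

When an angle reaches $2\pi$, the integral defining the metric diverges and there is no completion to consider. Beyond $2\pi$ the weight is negative, so there is no Hassett space either. The first part of the following problem was raised in~\cite[Section~1.2]{Sau}. Both parts are posed in~\cite[Section~2.8]{CheMul}.

\begin{problem}\label{problem}
Construct a compactification of the moduli space of hyperbolic cone surfaces for arbitrary angles. Find an algebraic compactification of $\M_{g,n}$ homeomorphic to it, or show that there is none.
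\end{problem}

\subsection{Stable cone surfaces}

Let $\widehat Y$ be a compact Riemann surface, possibly disconnected, with a finite set of distinguished points called {\em branches}. We divide the branches into groups and we identify the points of each group. We obtain a space $Y$ with finitely many {\em special points}. We denote by $m(q)$ the number of branches at a special point $q$, and by $Y^\circ$ the complement of the special points.

Suppose that each special point is labeled by an integer $\gamma(q)\geq 0$ and a set $I(q)\subset\{1,\ldots,n\}$. We replace a small neighborhood of $q$ by a connected surface of genus $\gamma(q)$, with $m(q)$ boundary circles and with marked points indexed by $I(q)$. The resulting closed oriented marked surface is denoted by $\Sigma(Y)$.

\begin{mydef}\label{def:stable}
A {\em stable cone surface of type $a$} is such a labeled space $Y$, with a conformal metric of curvature $-1$ on $Y^\circ$, satisfying the following conditions.
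\begin{itemize}
\item The surface $\Sigma(Y)$ is connected of genus $g$, and each index $1\leq i\leq n$ belongs to exactly one set $I(q)$.
\item No special point has $(\gamma,m,I)=(0,1,\emptyset)$.
\item The angles $2\pi b_h$ at the branches $h$ of a special point $q$ satisfy
\begin{equation}\label{eq:angles}
\sum_{h\mapsto q}b_h=2-2\gamma(q)-m(q)-w(I(q)).
\end{equation}
\end{itemize}
We denote by $\hM(a)$ the set of isomorphism classes of these surfaces.
\end{mydef}

Summing~\eqref{eq:angles} over $q$, we see that every stable cone surface has area $2\pi\chi(a)$. The points of $\M_{g,n}$ are the surfaces whose special points are all of type $(0,1,\{i\})$. A point of type $(0,2,\emptyset)$ is a pair of cusps.

A {\em core} of $Y$ is a compact surface $K\subset Y^\circ$ obtained by removing small disjoint round neighborhoods of the branches. A smooth embedding $f:K\to Y'^\circ$ is {\em admissible} if it extends to an orientation preserving homeomorphism of marked surfaces $\Sigma(Y)\to\Sigma(Y')$. For $\lambda>1$, we denote by $\mathcal{U}(Y,K,\lambda)$ the set of all $Y'$ for which there is an admissible embedding such that
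$$
\lambda^{-1}\sigma<f^*\sigma'<\lambda\sigma,
$$
where $\sigma$ and $\sigma'$ are the two metrics. We endow $\hM(a)$ with the topology generated by these sets.

\subsection{Twists on stable graphs}

Let $C\in\oM_{g,n}$ be a stable curve with dual graph $\Gamma$. For a vertex $v$, we denote by $g_v$ its genus, by $I_v$ its set of legs, and by $H_v$ the set of halves of edges incident to $v$. A {\em twist} is a real function $b$ on the half-edges which takes opposite values on the two halves of each edge. We set
$$
d_v=2g_v-2+|H_v|+w(I_v),\qquad A_v(b)=d_v-\sum_{h\in H_v}b_h .
$$
The sum of the $A_v(b)$ is $\chi(a)$. We say that $b$ is {\em balanced} if all $A_v(b)$ are nonnegative, and if $b_h\geq0$ whenever $h\in H_v$ and $A_v(b)>0$.

A balanced twist determines a stable cone surface $Y(C,b)$.
\begin{itemize}
\item If $A_v(b)>0$, then the component $C_v$ is endowed with the hyperbolic metric with angles $2\pi a_i$ and $2\pi b_h$. Its area is $2\pi A_v(b)$.
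\item Each connected component of the union of the other $C_v$ is contracted to a special point, labeled by its arithmetic genus and its markings.
\end{itemize}
The remaining nodes and markings are special points with $\gamma=0$. Equation~\eqref{eq:angles} at a contracted curve is the sum of the equations $A_v(b)=0$ over its vertices.

\begin{mydef}
Let $T=(T_e)$ be positive numbers indexed by the edges of $\Gamma$. The {\em optimal twist} $b(\Gamma,T)$ is the twist that minimizes
$$
\sum_e T_e\,b_e^2\quad\text{under the constraints $A_v(b)\geq 0$ for all $v$.}
$$
We denote the minimum by $E_\Gamma(T)$.
\end{mydef}

\subsection{Statement of the results}

Near $C$, a smooth curve is obtained by replacing each node $e$ with an annulus $zz'=t_e$. We set $T_e=-\log|t_e|$. Our first theorem solves the first part of Problem~\ref{problem}.

\begin{myth}\label{th:compact}
The space $\hM(a)$ is compact and metrizable, and it contains $\M_{g,n}$ as a dense open subset. Moreover, let $X_j$ be a sequence of smooth curves converging to $C$ in $\oM_{g,n}$, with parameters $T^j$. The twists $b(\Gamma,T^j)$ are bounded. If they converge to $b$, then $b$ is balanced and $X_j$ converges to $Y(C,b)$.
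\end{myth}

We say that $a$ is {\em tame} if one of the following conditions holds:
\begin{itemize}
\item $a_i\leq 1$ for all $i$;
\item $g=0$ and there are no two disjoint subsets of $\{1,\ldots,n\}$ of weight greater than $1$.
\end{itemize}
Otherwise we say that $a$ is {\em wild}. Our second theorem solves the second part of the problem.

\begin{myth}\label{th:alg}
If $a$ is tame, then the identity of $\M_{g,n}$ extends to a homeomorphism between $\hM(a)$ and the Hassett space with weights $\max(1-a_i,0)$.

If $a$ is wild, then the following statements hold.
\begin{enumerate}
\item The space $\hM(a)$ is not homeomorphic to any complex analytic space.
\item For every algebraic compactification $Z$, there are two sequences in $\M_{g,n}$ with the same limit in $Z$ which converge to stable cone surfaces with different sets of angles.
\end{enumerate}
\end{myth}

As in~\cite{Has}, points of weight zero may lie anywhere on the curve. The corresponding Hassett space is a fiber power of the universal curve over the space defined by the positive weights.

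\begin{remark}
The topology of $\hM(a)$ ignores the geometry of the regions whose area tends to zero, and one could define finer compactifications. By the last assertion of Theorem~\ref{th:alg}, such a choice does not change the answer. If $a$ is wild, no compactification whose points determine the limiting angles is algebraic.
\end{remark}

\begin{example}
Suppose that $g\geq1$ and $a_1>1$. We pinch two curves bounding a non-separating annulus which contains only $x_1$. In the limit the annulus is a point with two branches, whose angles are the limits of
$$
2\pi(a_1-1)\frac{T_2}{T_1+T_2}\quad\text{and}\quad 2\pi(a_1-1)\frac{T_1}{T_1+T_2}.
$$
Thus the limit remembers the real number $\lim\,\log|t_1|/\log|t_2|$.
\end{example}

\subsection{The Weil--Petersson current}\label{ssec:WP}

For small angles, the computation of volumes relies on the extension of the Weil--Petersson form to the Hassett space. We show that this approach also breaks down for wild angles. Here we assume that all $a_i$ are positive.

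Let $p$ be the universal curve over $\oM_{g,n}$. We choose a smooth metric on the $\R$-line bundle $\omega_p(\sum(1-a_i)x_i)$, and we denote its first Chern form by $\theta$. On a smooth fiber $X$, this choice determines a conformal metric $\widetilde\rho$ with angles $2\pi a$. We write the hyperbolic metric as $\sigma=e^{2\widetilde U}\widetilde\rho$, and we set
$$
\E(X)=\int_X 2\widetilde U\left(\theta+\frac{dA_\sigma}{2\pi}\right),\qquad
\omega_a=2\pi^2\left(p_*\theta^2+dd^c\E\right),
$$
with $dd^c=\frac{i}{2\pi}\partial\overline\partial$. The current $\omega_a/2\pi^2$ is the fiber integral of the square of the Chern form of $\sigma$, written in terms of a potential. This is Wolpert's formula for the Weil--Petersson form (see~\cite{Wol}, and~\cite{SchTra} for angles smaller than $2\pi$). For larger angles we take it as the definition, and we do not compare it with the form defined by holonomy.

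We say that $\omega_a$ is {\em mild} on an algebraic compactification $Z$ if, near each point of $\partial Z=Z\setminus\M_{g,n}$, it has a continuous potential on $\M_{g,n}$ which is $o(|\log{\rm dist}(\cdot,\partial Z)|)$. This includes bounded potentials and potentials of $\log\log$ growth.

\begin{myth}\label{th:WP}
Suppose that all $a_i$ are positive. As $X$ tends to a singular stable curve with dual graph $\Gamma$, we have
\begin{equation}\label{eq:WP}
\E(X)=2E_\Gamma(T)+o\Big(\sum_eT_e\Big).
\end{equation}
If $a$ is wild, then $\omega_a$ is not mild on any algebraic compactification.
\end{myth}

\subsection{Some comments on Theorems~\ref{th:compact} and~\ref{th:WP}}

Real twists on stable graphs were used by Sauvaget in~\cite{Sau}. There they arise as limits of the integral twists that describe the boundary of strata of differentials (see~\cite{BCGGM}), and they index the terms of a formula for limits of Segre classes. Theorem~\ref{th:compact} realizes such twists as angles of limits of hyperbolic metrics.

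Sauvaget also conjectured that the corresponding Segre forms converge to the powers of the Weil--Petersson form. For positive angles, Tan, Wang and Zhang recently proved this conjecture on the Deligne--Mumford compactification (see~\cite{TanWanZha}). We do not use their result.

Collisions of cone points on a fixed surface were analyzed by Mazzeo and Zhu in~\cite{MazZhu}. Amini and Nicolussi showed that limits of canonical measures also depend on the ratios of the $T_e$, at all scales (see~\cite{AmiNic}). In their case the problem on the graph is linear. Ours is an obstacle problem, of the kind that governs the divisible sandpile (see~\cite{LevPer}).

Finally, the last assertion of Theorem~\ref{th:WP} is modeled on the work of Burgos Gil, Kramer and K\"uhn. They found the function $T_1T_2/(T_1+T_2)$ in the singularities of the invariant metric on the Jacobi line bundle (see~\cite{BurKraKuh}).

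\subsection{Plan of the paper}

In Section~\ref{sec:twist} we prove a stability property of optimal twists which is uniform in $T$. In Section~\ref{sec:deg} we describe the degenerations of cone metrics. We combine these results in Section~\ref{sec:comp} to prove Theorem~\ref{th:compact}. Theorems~\ref{th:alg} and~\ref{th:WP} are proved in Sections~\ref{sec:alg} and~\ref{sec:WP}.

\section{Optimal twists}\label{sec:twist}

In this section $\Gamma$ is a connected graph and the $d_v$ are arbitrary real numbers with positive sum. By connectedness there are twists satisfying the constraints $A_v(b)\geq0$. The optimal twist exists and is unique by strict convexity.

\begin{mylem}\label{lem:KKT}
A twist $b$ satisfying the constraints is optimal if and only if there are numbers $\varphi_v\leq0$ such that $\varphi_vA_v(b)=0$ for all $v$, and
\begin{equation}\label{eq:ohm}
b_h=\frac{\varphi_v-\varphi_{v'}}{T_e}
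\end{equation}
whenever $h\in H_v$ is a half of an edge $e$ joining $v$ to $v'$.
\end{mylem}

\begin{proof}
The function is convex and the constraints are affine. Thus the Lagrange multiplier conditions for $\frac12\sum T_eb_e^2+\sum\varphi_vA_v(b)$ are necessary and sufficient. These are the conditions of the lemma.
\end{proof}

\begin{mylem}\label{lem:lip}
Let $b$ and $\overline b$ be the optimal twists for two vectors $d$ and $\overline d$, and for the same $T$. For all $h$ we have
$$
|b_h-\overline b_h|\leq\sum_v|d_v-\overline d_v|.
$$
In particular, $b$ is bounded independently of $T$.
\end{mylem}

\begin{proof}
We use bars for all quantities attached to $\overline d$, and we set $\psi=\varphi-\overline\varphi$. Let $h$ go from $v$ to $v'$. We may assume that $\psi_v>\psi_{v'}$. Let $S$ be the set of vertices $u$ with $\psi_u\geq\psi_v$. By~\eqref{eq:ohm}, the twist $b-\overline b$ is positive on each half-edge going from $S$ to its complement. Summing over these half-edges, we get
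\begin{eqnarray*}
0<b_h-\overline b_h&\leq&\sum_{u\in S}(d_u-\overline d_u)-\sum_{u\in S}(A_u-\overline A_u)\\
&=&-\sum_{u\notin S}(d_u-\overline d_u)+\sum_{u\notin S}(A_u-\overline A_u).
\end{eqnarray*}
If $\psi_v>0$, then $\overline\varphi<0$ on $S$. Hence $\overline A=0$ on $S$ and the first line gives the bound. If $\psi_v\leq0$, then $\varphi<0$ outside $S$. Hence $A=0$ outside $S$ and the second line gives the bound. For the last assertion, take a positive vector $\overline d$, so that $\overline b=0$.
\end{proof}

\begin{mycor}\label{cor:approx}
Let $b$ be a twist satisfying the constraints, and let $T^j$ be any sequence. Suppose that there are numbers $\varphi_v^j\leq0$ such that $\varphi^j_vA_v(b)=0$, and such that the twists $\beta^j_h=(\varphi^j_v-\varphi^j_{v'})/T^j_e$ converge to $b$. Then $b(\Gamma,T^j)$ converges to $b$.
\end{mycor}

\begin{proof}
By Lemma~\ref{lem:KKT}, the twist $\beta^j$ is optimal for the vector
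$$
d^j_v=A_v(b)+\sum_{h\in H_v}\beta^j_h.
$$
This vector converges to $d$, so Lemma~\ref{lem:lip} gives the result.
\end{proof}

\section{Degenerations of cone metrics}\label{sec:deg}

Let $X_j$ be a sequence of smooth pointed curves converging to a stable curve $C$, which may be smooth. We allow the angles to vary: $\sigma_j$ is the hyperbolic metric with angles $2\pi a^j$, where $\chi(a^j)>0$ and $a^j\to a$. In this section only, $\chi(a)$ may vanish. The numbers $d_v$ are those defined by $a$.

\subsection{Reference metrics}

The curve $X_j$ is obtained by plumbing from curves converging to the components of $C$. We choose conformal metrics $\rho_j$ on the complement of the markings with the following properties.
\begin{itemize}
\item The annulus of an edge $e$ is the flat cylinder $[0,T^j_e]\times\R/2\pi\Z$.
\item A punctured disc around each marking is the flat cylinder $[0,\infty)\times\R/2\pi\Z$.
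\item The metrics $\rho_j$ converge smoothly on compact subsets of the complement of the nodes and markings of $C$.
\end{itemize}
These metrics have uniformly bounded geometry, and their curvatures $\kappa_j$ are bounded in $L^1$. We write $\sigma_j=e^{2U_j}\rho_j$, so that
\begin{equation}\label{eq:liouville}
\Delta U_j=e^{2U_j}+\kappa_j .
\end{equation}
Here and below, derivatives and norms are taken with respect to $\rho_j$.

We apply the Ahlfors--Schwarz lemma to discs of a fixed radius, and then to flat discs immersed in the cylinders. This shows that $U_j$ is uniformly bounded above, and that
\begin{equation}\label{eq:schwarz}
e^{U_j}\leq 2/s
\end{equation}
at a point of a cylinder lying at distance $s$ from its boundary. In particular, $\Delta U_j$ is uniformly bounded. It is also uniformly bounded in $L^1$, since the areas are bounded.

\begin{mylem}\label{lem:grad}
The gradient of $U_j$ is bounded independently of $j$.
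\end{mylem}

\begin{proof}
We omit the index $j$, and the constants $c_1,c_2$ below do not depend on it. Let $M=\sup|\nabla U|$. On the cylinder of a marking, $U$ is $-a_is+O(1)$ or $-\log s+O(1)$. Hence its oscillation on unit discs is bounded. As $\Delta U$ is bounded, $M$ is finite.

Let $x$ be a point with $|\nabla U(x)|\geq M/2$, and let $D$ be a disc centered at $x$ of a fixed radius smaller than $1$. The values of $U$ on $D$ lie in an interval $[\ell,\ell+2M]$. The function
$$
F=\min(\max(U-\ell,0),2M)
$$
has compact support by~\eqref{eq:schwarz}. Therefore
$$
\int_D|\nabla U|^2\leq\int\langle\nabla F,\nabla U\rangle=-\int F\,\Delta U\leq c_1M.
$$
On the other hand, the interior gradient estimate gives
$$
M/2\leq|\nabla U(x)|\leq c_2\left(\|\nabla U\|_{L^2(D)}+\|\Delta U\|_{L^\infty}\right).
$$
Thus $M=O(\sqrt M+1)$, and $M$ is bounded.
\end{proof}

\subsection{The limiting twist}

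For each vertex $v$, we choose a point of $C_v$ which is neither a node nor a marking. We denote by $\varphi^j_v$ the value of $U_j$ at the corresponding point of $X_j$, and we set $\beta^j_h=(\varphi^j_v-\varphi^j_{v'})/T^j_e$.

\begin{mypr}\label{pr:limit}
After passing to a subsequence, the twists $\beta^j$ converge to a balanced twist $b$ with the following properties.
\begin{itemize}
\item If $A_v(b)>0$, then $\varphi^j_v$ is bounded. Away from the nodes and markings of $C_v$, the metrics $\sigma_j$ converge smoothly to the hyperbolic metric with angles $2\pi a_i$ and $2\pi b_h$.
\item If $A_v(b)=0$, then $\varphi^j_v\to-\infty$. Away from the nodes and markings of $C_v$, the metrics $\sigma_j$ converge to zero.
\end{itemize}
Moreover, if $\chi(a)>0$ then $b(\Gamma,T^j)$ converges to $b$ along this subsequence.
\end{mypr}

\begin{proof}
By Lemma~\ref{lem:grad}, the $\beta^j$ are bounded. We may assume that they converge to a twist $b$, and that each $\varphi^j_v$ either converges or tends to $-\infty$. In the first case, Lemma~\ref{lem:grad} and elliptic regularity allow us to assume that $\sigma_j$ converges smoothly to a metric of curvature $-1$ on the punctured curve $C_v$. In the second case, $\sigma_j$ tends to zero locally uniformly on it.

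Consider the cylinder of a half-edge or of a leg at $v$, with the coordinate $s$ increasing away from $v$. Let $u_j(s)$ be the mean of $U_j$ on the circle at height $s$. By~\eqref{eq:liouville}, $u_j''$ is the mean of $e^{2U_j}$. Fix $L\geq 1$.

On a leg, $u_j'$ tends to $-a^j_i$ at infinity. Integrating~\eqref{eq:schwarz}, we get
\begin{equation}\label{eq:leg}
|u_j'(L)+a_i^j|\leq4/L.
\end{equation}
On an edge, the variation of $u_j'$ over $[L,T_e^j-L]$ is at most $8/L$. By Lemma~\ref{lem:grad}, the integral of $u_j'$ over this interval is $\varphi^j_{v'}-\varphi^j_v+O(L)$. Hence
\begin{equation}\label{eq:edge}
|u_j'(L)+\beta^j_h|\leq8/L+O(L/T_e^j).
\end{equation}

Let $X_{j,v}^L$ be the piece of $X_j$ attached to $v$, cut along the circles $s=L$. These circles are geodesics of $\rho_j$. We integrate~\eqref{eq:liouville} and apply the Gauss--Bonnet formula to get
$$
\frac{1}{2\pi}{\rm Area}_{\sigma_j}(X^L_{j,v})=2g_v-2+|H_v|+|I_v|+\sum u_j'(L),
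$$
where the sum runs over the boundary circles. Using~\eqref{eq:leg} and~\eqref{eq:edge}, we obtain
\begin{equation}\label{eq:area}
\lim_{j\to\infty}\frac{1}{2\pi}{\rm Area}_{\sigma_j}(X^L_{j,v})=A_v(b)+O(1/L).
\end{equation}
Thus $A_v(b)>0$ in the first case and $A_v(b)=0$ in the second one.

In the first case, the limit metric has a nonnegative angle at each puncture (see Section~\ref{ssec:cone}). We let $j$, and then $L$, go to infinity in~\eqref{eq:leg} and~\eqref{eq:edge}. This shows that the angles are $2\pi a_i$ and $2\pi b_h$. In particular $b$ is balanced.

Finally, we replace each bounded sequence $\varphi^j_v$ by $0$. The limit of $\beta^j$ is unchanged because all $T_e^j$ tend to infinity. The last assertion now follows from Corollary~\ref{cor:approx}.
\end{proof}

\section{The space of stable cone surfaces}\label{sec:comp}

\subsection{Uniqueness of limits}

Suppose that $Y'\in\mathcal U(Y,K,\lambda)$, with embedding $f$. If $K'$ is a core containing $f(K)$ and $\lambda'$ is close to $1$, then $\mathcal U(Y',K',\lambda')\subset\mathcal U(Y,K,\lambda)$. Hence the sets $\mathcal U(Y,K,\lambda)$ form a basis of neighborhoods of $Y$.

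Such a set depends only on $\lambda$, on the metric of $K$, and on the topological type of the pair $(\Sigma(Y),K)$. There are finitely many types. For each of them, the set of metrics that occur is separable in the uniform topology. Therefore $\hM(a)$ is second countable, and we may argue with sequences.

\begin{mylem}\label{lem:haus}
The space $\hM(a)$ is Hausdorff.
\end{mylem}

\begin{proof}
Remove the marked points from $\Sigma(Y)$ and cut it along the boundary of a core. The components of the core have negative Euler characteristic, because the components of $Y^\circ$ have positive area. The other pieces have nonpositive Euler characteristic by Definition~\ref{def:stable}. Hence no union of pieces is a disc, and no boundary circle of a core is contractible in the punctured surface.

Suppose that $Y_j$ converges both to $Y$ and to $Y'$. We have admissible embeddings $f_j$ and $f'_j$ into $Y_j^\circ$, defined on cores exhausting $Y^\circ$ and $Y'^\circ$, whose distortions tend to $1$. Fix a core $K$ of $Y$. We claim that there is a core $K'$ of $Y'$ such that $f_j(K)\subset f'_j(K')$ for large $j$.

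Choose $\epsilon>0$ such that the closed ball $B(y,\epsilon)$ is an embedded disc of $Y^\circ$ for all $y\in K$. Choose $K'$ whose boundary circles are shorter than $\epsilon/10$, and whose complement has less than half the area of a hyperbolic disc of radius $\epsilon/10$. All our surfaces have the same total area. Thus, for large $j$, the set $f_j(B(y,\epsilon/10))$ meets $f_j'(K')$ for all $y\in K$. If $f_j(y)\notin f'_j(K')$, then this set meets a boundary circle of $f'_j(K')$. That circle is then contained in the disc $f_j(B(y,\epsilon))$, so it is contractible. This contradiction proves the claim.

By the Arzel\`a--Ascoli theorem, a subsequence of $(f_j')^{-1}\circ f_j$ converges locally uniformly to an orientation preserving local isometry $f:Y^\circ\to Y'^\circ$. Exchanging $Y$ and $Y'$, we obtain an inverse of $f$. On a core, $f$ is a uniform limit of admissible embeddings. Hence it is isotopic to them, and it is admissible. So $f$ preserves the grouping of the branches and the labels, and $Y$ is isomorphic to $Y'$.
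\end{proof}

\subsection{Compactness and density}

\begin{mylem}\label{lem:seq}
Every sequence in $\hM(a)$ has a convergent subsequence.
\end{mylem}

\begin{proof}
We may assume that the surfaces $Y_j$ have the same topological type. Their angles are bounded by~\eqref{eq:angles}, so we may assume that they converge. Each component of $\widehat Y_j$, pointed by its branches, is a stable curve. We may assume that it converges in its Deligne--Mumford space, and that the conclusion of Proposition~\ref{pr:limit} holds for it.

Let $\widehat Y$ be the disjoint union of all limit components of positive area. It is not empty, because by~\eqref{eq:area} their areas add up to $2\pi\chi(a)$. For large $j$, a core of $\widehat Y$ embeds in $Y_j^\circ$ with distortion tending to $1$. We define the special points of $Y$ and their labels from the components of the complement of this core in $\Sigma(Y_j)$. The embeddings are then admissible.

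It remains to check Definition~\ref{def:stable}. A component $P$ of the complement is obtained by gluing annuli, pieces attached to special points of $Y_j$, and pieces attached to vertices of zero area. All of them have nonpositive Euler characteristic once the markings are removed. Hence $P$ is not an unmarked disc.

To each boundary circle of the piece of a vertex we attach the limiting value $b_h$, or $a_i$ for a leg, and we attach the opposite number to the other side of the circle. For each piece of $P$, the Euler characteristic is equal to the weight minus the sum of the numbers on its boundary. Indeed, this is the limit of~\eqref{eq:angles}, or the equation $A_v(b)=0$, or it is trivial for an annulus. This relation is additive under gluing. For $P$, it is equation~\eqref{eq:angles}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:compact}]
The space is second countable, Hausdorff and sequentially compact. Hence it is compact and metrizable.

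Let $X_j\to C$ be as in the theorem. The optimal twists are bounded by Lemma~\ref{lem:lip}. Suppose that they converge to $b$. By Proposition~\ref{pr:limit}, the twist $b$ is balanced and every subsequence of $X_j$ has a further subsequence converging to $Y(C,b)$. Thus $X_j\to Y(C,b)$.

Taking $C$ smooth, we see that the inclusion of $\M_{g,n}$ is continuous. If $C$ is singular, then $Y(C,b)$ does not lie in $\M_{g,n}$. Thus the inclusion is a homeomorphism onto its image.

Let us prove that this image is dense. Given $Y$, we replace each special point which is not of type $(0,1,\{i\})$ or $(0,2,\emptyset)$ by a smooth curve of genus $\gamma(q)$. This curve carries the markings $I(q)$ and is attached to the $m(q)$ branches. We get a stable curve $C$. By~\eqref{eq:angles}, the angles of $Y$ define a balanced twist $b$ such that $Y=Y(C,b)$. We set
$$
T^j_e=\begin{cases}j/|b_e|&\text{if $b_e\neq0$,}\\ j^2&\text{if $b_e=0$,}\end{cases}
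\qquad
\varphi^j_v=\begin{cases}0&\text{if $A_v(b)>0$,}\\-j&\text{if $A_v(b)=0$.}\end{cases}
$$
Corollary~\ref{cor:approx} shows that $b(\Gamma,T^j)\to b$. Therefore the smoothings of $C$ with parameters $T^j$ converge to $Y$.

Finally, a locally compact dense subspace of a Hausdorff space is open.
\end{proof}

\section{Comparison with algebraic compactifications}\label{sec:alg}

We will use twice the following elementary fact. A map between metrizable spaces is continuous as soon as it preserves the limits of all convergent sequences taken in a fixed dense subset.

\subsection{Tame angles}

We begin with a computation. Consider a rational tail of $C$, that is a tree of rational curves attached to the rest of $C$ at one node. Each edge of the tail, including this node, cuts off a subtree with set of markings $S$. We give the value $1-w(S)$ to the half of this edge which is not in the subtree. Then $A_v(b)=0$ at all vertices of the tail. Indeed, let $v$ be the root of a subtree with markings $S$, and let $S_1,\ldots,S_k$ be the markings of the subtrees attached to $v$. We have
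$$
A_v(b)=k-1+w(I_v)+(1-w(S))-\sum_{l=1}^k(1-w(S_l))=0 .
$$

\begin{proof}[Proof of Theorem~\ref{th:alg} for tame angles]
First we suppose that all $a_i\leq1$. Hassett's reduction of $C$ contracts rational tails of weight at most $1$, and rational trees of weight $0$ attached at two nodes. A tree of the second kind is a chain with tails of weight $0$. We define $b$ as above on all these tails, and we set $b=0$ on the other edges.

Then $A_v(b)=0$ on the contracted components. On the others, $A_v(b)$ is the degree of the weighted canonical divisor of the reduction, so it is positive. Let $T$ be arbitrary. We set $\varphi=0$ outside the tails and we extend $\varphi$ by~\eqref{eq:ohm}. It is nonpositive because $1-w(S)\geq0$ for all subtrees. By Lemma~\ref{lem:KKT}, we have $b=b(\Gamma,T)$ for all $T$.

By Theorem~\ref{th:compact}, the map $C\mapsto Y(C,b)$ is a continuous surjection from $\oM_{g,n}$ to $\hM(a)$. The surface $Y(C,b)$ is the reduction of $C$ with its hyperbolic metric. Thus this map has the same fibers as the reduction morphism, and the two compact Hausdorff quotients are homeomorphic.

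Now we suppose that the second condition of tameness holds. We say that a set is {\em heavy} if its weight is greater than $1$. The total weight is greater than $2$, so exactly one of two complementary sets is heavy. In particular, a set containing a heavy set is heavy.

We orient each edge of the tree $\Gamma$ towards its heavy side. No vertex has two outgoing edges, so all edges point towards one vertex $v_0$. The rest of $C$ is a union of tails, and none of their subtrees is heavy. As before, the twist defined on these tails is optimal for all $T$. Hence $\hM(a)$ is the quotient of $\oM_{0,n}$ which only remembers $C_{v_0}$ and the images of the markings on it.

This quotient depends only on the collection of heavy sets, which is unchanged if we replace each $a_i$ by $\min(a_i,1)$. Indeed, a heavy set remains heavy. Conversely, if $S$ becomes heavy, then the set of its elements of positive weight was heavy, and so was $S$. We are reduced to the first case.
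\end{proof}

\subsection{A curve with two nodes}\label{ssec:two}

From now on, $a$ is wild.

\begin{mylem}\label{lem:two}
There are an index $i$ with $c=a_i-1>0$, and a stable curve $C$ with exactly two nodes, with the following properties.
\begin{itemize}
\item The curve has a rational component whose special points are $x_i$ and the two nodes.
\item For $x=T_1/(T_1+T_2)$ in a non-empty open interval, this component is the only one with $A_v(b(\Gamma,T))=0$. The optimal twist takes the values $b_1=c(1-x)$ and $b_2=cx$ on the other sides of the nodes, and
\begin{equation}\label{eq:E}
E_\Gamma(T)=c^2\,\frac{T_1T_2}{T_1+T_2}.
\end{equation}
\end{itemize}
\end{mylem}

\begin{proof}
The twist of the statement satisfies $b_1+b_2=c$ and $T_1b_1=T_2b_2$. By Lemma~\ref{lem:KKT}, it is optimal as soon as the other components have positive area.

If $g\geq1$, we take any $i$ with $a_i>1$ and a single other component, of genus $g-1$. For this component $A_v(b)=\chi(a)>0$.

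Suppose that $g=0$. We start from two disjoint heavy sets $J$ and $J'$. We remove from them the elements of negative weight, and we add to $J$ the unused elements of nonnegative weight. The complement $I$ of $J\cup J'$ is then non-empty, and all its elements have negative weight.

Suppose that $I$ contains two elements $i$ and $i'$. Then one of the sets $J\cup\{i\}$ and $J'\cup\{i'\}$ is heavy, as otherwise the total weight would be at most $2$. We move the corresponding element out of $I$. Repeating this step, we may assume that $I=\{i\}$.

We take for $C$ a chain of three rational curves with markings $J$, $\{i\}$ and $J'$. It is stable because a heavy set has at least two elements. The areas are positive if
$$
b_1<w(J)-1\quad\text{and}\quad b_2<w(J')-1.
$$
The right-hand sides are positive, and their sum is $c+\chi(a)>c$. Hence these inequalities hold on a non-empty open interval of values of $x\in(0,1)$.
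\end{proof}

\subsection{Wild angles}

We set $N=3g-3+n$. We denote by ${\rm Cone}(\mathbb T)$ the cone over the torus $\mathbb T=S^1\times S^1$.

\begin{mypr}\label{pr:local}
Some point of $\hM(a)$ has a neighborhood homeomorphic to $\R^{2N-3}\times{\rm Cone}(\mathbb T)$, in which it lies over the vertex of the cone.
\end{mypr}

\begin{proof}
We take $C$ as in Lemma~\ref{lem:two}, and general in its stratum. Then a non-trivial automorphism of $C$, if there is one, exchanges the two nodes. We use plumbing coordinates $(y,t_1,t_2)$, where $y$ lies in a small closed ball $V$ of real dimension $2N-4$ which parametrizes the deformations $C_y$ of $C$ with two nodes.

We choose $x_0\neq1/2$ in the interval of the lemma, a small closed interval $W$ around $x_0$, and a small $\epsilon>0$. We denote by $b(x)$ the twist of the lemma. We define
$$
\Phi:V\times W\times\big(\mathbb T\times[0,\epsilon]\big)/\big(\mathbb T\times\{0\}\big)\longrightarrow\hM(a)
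$$
as follows. If $r>0$, then $\Phi(y,x,\zeta_1,\zeta_2,r)$ is the smooth curve with coordinates
$$
\big(y,\ \zeta_1e^{-x/r},\ \zeta_2e^{-(1-x)/r}\big).
$$
If $r=0$, then it is $Y(C_y,b(x))$.

The map $\Phi$ is continuous by Theorem~\ref{th:compact}. It is also injective. Indeed, an exchange of the nodes sends $x$ to $1-x+O(r)$, which is not in $W$. For $r=0$, the angles determine $x$ and distinguish the two branches, and the conformal structure determines $y$. As the source is compact, $\Phi$ is a homeomorphism onto a closed subset.

It remains to see that the image is a neighborhood of $Y=Y(C,b(x_0))$. Let $X_j$ be smooth curves converging to $Y$. Any subsequence has a further subsequence which converges to some $C'$ in $\oM_{g,n}$, and whose optimal twists converge to some $b'$. Then $Y(C',b')=Y$.

Only one special point of $Y$ can be the image of a non-empty contracted subcurve of $C'$. By stability, this subcurve is a rational curve with three special points. Hence $(C',b')$ is isomorphic to $(C,b(x_0))$. For large $j$, the other vertices have positive area for the optimal twist, so Lemma~\ref{lem:KKT} gives $T_1^jb^j_1=T^j_2b^j_2$. Thus $T_1^j/(T_1^j+T_2^j)\to x_0$, and $X_j$ lies in the image of $\Phi$ for large $j$.

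Therefore the image contains all smooth curves in some open neighborhood of $Y$. These are dense in that neighborhood and the image is closed, so it contains the whole neighborhood.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:alg}]
Sullivan proved that the link of a point $z$ in a complex analytic space $Z$ has Euler characteristic zero (see~\cite{Sul}). In other words, the local homology $H_*(Z,Z\setminus\{z\})$ has Euler characteristic $1$.

At the point given by Proposition~\ref{pr:local}, the local homology is the reduced homology of $\mathbb T$ shifted by $2N-2$. It has rank $2$ in degree $2N-1$ and rank $1$ in degree $2N$, so its Euler characteristic is $-1$. This proves~(1).

Let $Z$ be an algebraic compactification. Each $z\in Z$ is the limit of a punctured disc lying on an algebraic curve of $\M_{g,n}$. After a finite base change, this disc extends to a family of stable curves, with $t_e$ vanishing to some order $m_e\in\Z_{>0}$ at $t=0$. Then
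$$
T_e=m_e\log(1/|t|)+O(1).
$$
By Corollary~\ref{cor:approx}, the optimal twists converge to $b(\Gamma,m)$. Therefore $z$ is the limit of a sequence which converges in $\hM(a)$ to a surface whose angles are of the form $2\pi a_i$ or $2\pi b_h(\Gamma,m)$. These numbers form a countable set $\Theta$.

By Lemma~\ref{lem:two}, there is a stable cone surface $Y$ with an angle outside $\Theta$. We take a sequence of smooth curves converging to $Y$, and a subsequence converging to a point $z\in Z$. Together with the sequence attached to $z$ above, it proves~(2).
\end{proof}

\section{Singularities of the Weil--Petersson potential}\label{sec:WP}

In this section all $a_i$ are positive. We keep the notation of Sections~\ref{ssec:WP} and~\ref{sec:deg}, with $a^j=a$, and we set $|T|=\sum T_e$.

\begin{mylem}\label{lem:tilde}
For fixed $L$, we have $\widetilde U_j=\varphi^j_v+O(1)$ on the union of $X^L_{j,v}$ and of the cylinders of the legs of $v$. If $C$ is singular, then $\widetilde U_j=O(|T^j|)$ on $X_j$.
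\end{mylem}

\begin{proof}
The form $dz/z$ generates $\omega_p$ near a node. Hence $\widetilde U_j=U_j+O(1)$ outside the cylinders of the legs. On the cylinder of the leg $i$ we have $\widetilde U_j=U_j+a_is+O(1)$.

On this cylinder $u_j$ is convex and $u_j'$ tends to $-a_i$, so $u_j'\leq-a_i$. By Lemma~\ref{lem:grad}, we get $U_j\leq -a_is+O(1)$ and $u_j''=O(e^{-2a_is})$. Integrating twice, we find $u_j(s)+a_is=u_j(0)+O(1)$. Together with Lemma~\ref{lem:grad}, this proves the first assertion.

By Proposition~\ref{pr:limit}, the sequence $\max_v\varphi_v^j$ is bounded. The second assertion follows from the first one and from Lemma~\ref{lem:grad}.
\end{proof}

If $C$ is smooth, the lemma and dominated convergence show that $\E$ is continuous on $\M_{g,n}$. Thus the current $\omega_a$ is well defined.

\begin{proof}[Proof of Theorem~\ref{th:WP}]
It is enough to prove~\eqref{eq:WP} along a subsequence as in Proposition~\ref{pr:limit}. Consider the measure $\theta+dA_{\sigma_j}/2\pi$ on $X_j$. By~\eqref{eq:schwarz} and the smoothness of $\theta$, its total variation on the parts $L\leq s\leq T^j_e-L$ of the edges is $O(1/L)$.

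The degree of $\theta$ on $C_v$ is $d_v$. By~\eqref{eq:area}, the mass of the region of Lemma~\ref{lem:tilde} is therefore $d_v+A_v(b)+O(1/L)+o(1)$. We let $j$, and then $L$, go to infinity and we obtain
$$
\E(X_j)=2\sum_v\varphi^j_v\big(d_v+A_v(b)\big)+o(|T^j|).
$$
The products $\varphi^j_vA_v(b)$ are bounded. Since $d_v=A_v(b)+\sum_{H_v}b_h$, we get
$$
\E(X_j)=2\sum_eT^j_e\,\beta^j_e\,b_e+o(|T^j|).
$$
Both $\beta^j$ and $b(\Gamma,T^j)$ converge to $b$, so~\eqref{eq:WP} follows.

Now suppose that $a$ is wild and that $\omega_a$ is mild on $Z$. We take $C$ as in Lemma~\ref{lem:two}, and we consider the bidisc of its smoothings with coordinates $(t_1,t_2)$. The map from this bidisc to $Z$ is meromorphic. After shrinking the bidisc, it becomes holomorphic after finitely many blow-ups over the origin.

Among these blow-ups, the toric ones subdivide the quadrant of the variables $(T_1,T_2)$ into finitely many cones. We choose a closed convex cone $\mathcal C$ with non-empty interior, on which~\eqref{eq:E} holds, and whose rays lie in the interior of one cone of the subdivision. As $T$ goes to infinity in $\mathcal C$, the point $(t_1,t_2)$ tends to a single point of the blown-up bidisc, uniformly in the arguments of $t_1$ and $t_2$. Hence its image tends to a single point $z\in Z$.

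Let $\psi$ be a potential of $\omega_a/2\pi^2$ near $z$, as in the definition of mildness. The preimage of $\partial Z$ is contained in $t_1t_2=0$. By the Nullstellensatz, $|\log{\rm dist}(\cdot,\partial Z)|=O(|T|)$ on our region, so that $\psi=o(|T|)$.

The form $p_*\theta^2$ is the curvature of the Deligne pairing of smooth metrics. This pairing is continuous on families of nodal curves (see~\cite{Mor}). Thus $p_*\theta^2$ has a bounded potential $\psi_0$ near $C$. The function $\E+\psi_0-\psi$ is pluriharmonic on the region where $T\in\mathcal C$ and $|T|$ is large. Its mean over the arguments of $t_1$ and $t_2$ is therefore an affine function of $(T_1,T_2)$.

By~\eqref{eq:WP}, this mean is $2E_\Gamma(T)+o(|T|)$. As $E_\Gamma$ is homogeneous of degree $1$, it must be linear on $\mathcal C$. This contradicts~\eqref{eq:E}.
\end{proof}

\end{document}
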